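\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\G}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Non-stable groups via Bott periodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dadarlat proved that a residually finite fundamental group of a closed negatively curved manifold is not uniform-to-local stable in the operator norm if it has a nonzero Betti number in positive even degree. In this article we give a short proof which uses no KK-theory, group $C^*$-algebras or index theory. The required almost flat bundles are built from a tubular neighborhood in Euclidean space and Toeplitz matrices on the $2$-sphere.
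\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the question of whether an almost multiplicative map from a discrete group to $U(n)$ must be close, in the operator norm, to a representation. Background on such questions can be found in \cite{BOT} and \cite{Thom}. Our aim is to give an elementary proof of the main theorem of Dadarlat's paper \cite{Dad}. We draw on ideas of Mishchenko \cite{Mis}, Gromov and Lawson \cite{GL}, Connes, Gromov and Moscovici \cite{CGM1,CGM2}, Gromov \cite{Gro} and Berezin \cite{Ber}.

\begin{definition}[\cite{Dad}]\label{def:main}
A countable group $\G$ is \emph{uniform-to-local stable} if, whenever unital maps $\rho_n:\G\to U(n)$ satisfy
\[
\lim_{n\to\infty}\,\sup_{s,t\in\G}\|\rho_n(st)-\rho_n(s)\rho_n(t)\|=0,
\]
there are homomorphisms $\sigma_n:\G\to U(n)$ with $\|\rho_n(s)-\sigma_n(s)\|\to0$ for each $s\in\G$.
\end{definition}

By work of Kazhdan \cite{Kaz}, amenable groups have this property and orientable surface groups of genus at least two do not. The second fact was extended to higher dimensions in \cite[Thm.~1.2]{Dad}.

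\begin{theorem}[Dadarlat]\label{thm:main}
Suppose that $\G$ is residually finite and is the fundamental group of a closed connected Riemannian manifold $M$ of strictly negative sectional curvature. If $b_{2i}(M)\neq0$ for some $i>0$, then $\G$ is not uniform-to-local stable.
\end{theorem}

We deduce this from Theorem~\ref{thm:strong}. That theorem also contains the quantitative version \cite[Thm.~4.2]{Dad}, which allows non-unitary representations, and it shows that the constant there can be any number in $(0,1)$. The second part of \cite{Dad}, on $C^*$-stability, is independent of these results and is not treated here.

The difficulty is to find bundles on $M$ with arbitrarily small curvature and nontrivial Chern character. If $M$ is orientable and of even dimension, Gromov obtains them from contracting maps of finite covers onto a sphere; see \cite[\S4]{Gro} and \cite[Rem.~4.3]{Dad}. This detects only the top class. For the general case, Dadarlat uses the surjectivity of Kasparov's dual assembly map \cite{Kas} and its refinement to quasidiagonal K-homology classes \cite{Dad1,Kub,Dad2}. He then passes from cocycles to connections by a theorem of Hunger \cite{Hun}, and recovers a bundle from its holonomy by means of Hilbert module bundles \cite{Han}. The recent existence results for approximate representations proved and surveyed in \cite{Wil} also go through KK-theory.

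None of these tools is needed here. The bundles come from the following statement, which involves no group and no assumption on orientability or parity of dimension.

\begin{theorem}\label{thm:lip}
For every $m$ there is a constant $L_m$ with the following property. Let $N$ be a closed connected Riemannian $m$-manifold of nonpositive sectional curvature and injectivity radius at least $r>0$. Then every class in $K^0(N)$ is represented, up to trivial bundles, by a smooth projection-valued map $q$ on $N$ with $\|dq\|\leq L_m/r$.
\end{theorem}

The idea is to multiply the given class by the Bott generator of a Euclidean space containing $N$. The product has an explicit representative on $N\times\R^{2k}$ whose rapid variation is all in the second variable. We then remove that variable by compressing to a finite dimensional space of functions. Compression does not increase derivatives in the first variable, so the rapid variation affects only the rank of $q$.

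Several ingredients are borrowed. Slowly varying Bott elements built from $\exp^{-1}$ are a standard device in work on the Novikov conjecture and scalar curvature \cite{Mis,GL,Kas,CGM2}. Inverting the Bott map by almost multiplicative maps is familiar from E-theory \cite{CH}, and Wang, Xie and Yu \cite[App.~A]{WXY} prove a Lipschitz controlled Bott periodicity theorem by another method. The use of holonomy along geodesics is due to Gromov, and there we follow the plan of \cite{Dad}. The contribution of this article is the direct construction proving Theorem~\ref{thm:lip}.

Section~\ref{sec:flat} lists the textbook facts that we use. Theorem~\ref{thm:lip} is proved in Section~\ref{sec:af} and Theorem~\ref{thm:main} in Section~\ref{sec:groups}.

\section{Flat bundles and K-theory}\label{sec:flat}

\begin{notation}
A \emph{projection on} a space $Z$ is a continuous map $p:Z\to M_l(\C)$ with $p=p^*=p^2$. We identify it with its range, a vector bundle on $Z$. On a closed manifold, every class in $K^0$ is a difference $[e]-[e']$ of classes of smooth projections. Trivial bundles are denoted by integers, and $a\equiv a'$ means that $a-a'$ is an integer. K-theory of noncompact spaces has compact supports.

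We write $\|dp\|$ for the supremum of $\|dp(v)\|$ over unit tangent vectors $v$. If $R$ is the curvature of a unitary connection, $\|R\|$ is the supremum of $\|R(v,w)\|$ over orthonormal pairs. Finally, $b$ is the rank one projection on $S^2=S^3/U(1)$ given by
\[
b(z_1,z_2)=(\bar z_iz_j)_{i,j=1,2}.
\]
\end{notation}

Let $Z$ be a closed connected manifold with universal cover $\widetilde Z$.
\begin{itemize}
\item[(a)] The Chern character is a ring isomorphism $K^0(Z)\otimes\Q\to H^{\rm even}(Z;\Q)$ \cite{AH}. Its component in degree $2i$ is denoted by $\ch_i$.
\item[(b)] For a homomorphism $\sigma:\pi_1(Z)\to GL_n(\C)$, the flat bundle $\widetilde Z\times_\sigma\C^n$ has Chern character $n$, by Chern--Weil theory \cite[App.~C]{MS}.
\item[(c)] The class $[b]-1$ generates $\widetilde K^0(S^2)=K^0(\R^2)$. If $\beta\in K^0(\R^{2k})$ is its $k$-th external power, then $a\mapsto a\times\beta$ is an isomorphism $K^0(Z)\to K^0(Z\times\R^{2k})$. This is Bott periodicity \cite{Ati}.
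\item[(d)] Classes of rank zero in $K^0(Z)$ are nilpotent \cite{AH}. Hence classes of rank $\pm1$ are invertible.
\item[(e)] If $Z$ has nonpositive sectional curvature, each exponential map of $\widetilde Z$ is a diffeomorphism whose differential does not decrease lengths. These are the theorems of Cartan--Hadamard and Rauch \cite[Ch.~1]{CE}.
\end{itemize}

\section{Almost flat bundles}\label{sec:af}

Let $H_n\subset L^2(S^3)$ be the $(n+1)$-dimensional space of homogeneous polynomials of degree $n$ in $z_1,z_2$, and let $\Pi_n$ be the orthogonal projection onto it. Functions on $S^2$ act on $L^2(S^3)$ by multiplication. For $f\in C(S^2)$ set
\[
T_nf=\Pi_nf|_{H_n},
\]
and apply $T_n$ to matrix-valued functions entrywise. Being a compression, $T_n$ is unital, positive and contractive for every matrix size. These maps form Berezin's quantization of the sphere. The next lemma is well known; see for instance \cite{Haw}.

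\begin{lemma}\label{lem:toeplitz}
The matrix $T_nb$ is $\frac{n+1}{n+2}$ times a projection of rank $n+2$. Moreover, $\|T_n(fg)-T_nf\,T_ng\|\to0$ for all $f,g\in C(S^2)$.
\end{lemma}

\begin{proof}
We have $T_nb=A^*A$, where $A:H_n\oplus H_n\to H_{n+1}$ sends $(h_1,h_2)$ to $z_1h_1+z_2h_2$. The monomials are orthogonal, with $\|z_1^iz_2^j\|^2=i!\,j!/(i+j+1)!$ for the normalized measure. It follows that $A^*h=\frac1{n+2}(\partial_1h,\partial_2h)$. By Euler's identity $AA^*=\frac{n+1}{n+2}$ on $H_{n+1}$, which proves the first assertion. Consequently
\[
\|[b,\Pi_n]\|^2=\|(1-\Pi_n)b\Pi_n\|^2=\|T_nb-(T_nb)^2\|\to0 .
\]
The functions $f$ with $\|[f,\Pi_n]\|\to0$ form a closed unital $*$-subalgebra of $C(S^2)$. It contains the entries of $b$, which separate points, so it is all of $C(S^2)$. This implies the second assertion.
\end{proof}

In the following proposition no bound is assumed on the derivatives of $p$ along $S^2$.

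\begin{proposition}\label{prop:remove}
Let $Z$ be a closed connected manifold, let $a\in K^0(Z)$, and let $p$ be a smooth projection on $Z\times S^2$ with $[p]\equiv a\times([b]-1)$. Then there is a smooth projection $q$ on $Z$ such that $[q]\equiv a$ and
\[
\|dq_x(v)\|\leq8\max_{z\in S^2}\|dp_{(x,z)}(v,0)\|\qquad\text{for all }x\in Z,\ v\in T_xZ .
\]
\end{proposition}

\begin{proof}
Apply $T_n$ in the second variable to continuous matrix-valued functions on $Z\times S^2$. We still have $\|T_n(fg)-T_nf\,T_ng\|\to0$, uniformly on $Z$, because the $T_n$ are contractive and sums of products $f_1(x)f_2(z)$ are dense. So if $f$ is a projection on $Z\times S^2$, the spectrum of $T_nf$ lies in $[0,\frac14]\cup[\frac34,1]$ for large $n$, and
\[
f_n=\frac1{2\pi i}\oint_{|\lambda-1|=1/2}(\lambda-T_nf)^{-1}\,d\lambda
\]
is a projection on $Z$ with $\|f_n-T_nf\|\to0$. The resolvent has norm at most $4$ on the contour. For $f=p$, differentiation under the integral shows that $p_n$ is smooth and that $\|dp_n(v)\|\leq\frac12\cdot4^2\,\|T_n(dp(v,0))\|$. Thus $q=p_n$ satisfies the required estimate, and it remains to find its class.

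The operation $f\mapsto f_n$ preserves direct sums. It also takes two given isomorphic projections to isomorphic ones when $n$ is large. Indeed, if $f=u^*u$ and $f'=uu^*$, then $w_n=f'_n(T_nu)f_n$ satisfies $\|w_n^*w_n-f_n\|\to0$ and $\|w_nw_n^*-f_n'\|\to0$. Hence any given integral linear relation among classes $[f]$ in $K^0(Z\times S^2)$ holds among the classes $[f_n]$ in $K^0(Z)$ for large $n$. For a projection $e$ on $Z$, Lemma~\ref{lem:toeplitz} gives
\[
[(e\otimes b)_n]=(n+2)[e],\qquad[(e\otimes1)_n]=(n+1)[e].
\]
Writing $a=[e]-[e']$ and $[p]=a\times([b]-1)+\ell$ with $\ell$ an integer, we obtain for large $n$
\[
[p_n]=(n+2)a-(n+1)a+(n+1)\ell\equiv a.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Put $k=m+1$. Fix a smooth projection $B$ on $\R^{2k}$ which equals a constant $B_\infty$ outside the ball $O=\{|u|<\frac12\}$ and satisfies $[B]-[B_\infty]=\beta$. We show that $L_m=8^k\|dB\|$ works.

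\emph{Step 1: a projection on $N\times\R^{2k}$.}
Embed $N$ smoothly in $\R^{2k}$, and let $\nu_y$ be the Euclidean normal space at $y\in N$. Choose $\delta>0$ so that the points $y+\delta w$, with $y\in N$, $w\in\nu_y$ and $|w|<1$, form a tubular neighborhood with coordinates $(y,w)$. The embedding need not be isometric, and $d$ and $\exp$ always refer to the given metric of $N$. The polar decomposition of the differential of the embedding provides linear isometries $J_y:T_yN\to\nu_y^\perp$ depending smoothly on $y$. On the open set
\[
W=\{(x,\,y+\delta w)\ :\ d(x,y)<r,\ w\in\nu_y,\ |w|<1\}\subset N\times\R^{2k}
\]
define a smooth map to $\R^{2k}$ by
\[
\Phi(x,\,y+\delta w)=\tfrac1rJ_y\exp_y^{-1}(x)+w .
\]
Since $|\Phi|^2=d(x,y)^2/r^2+|w|^2$, the set $\{|\Phi|\leq\frac12\}$ is a compact subset of $W$. Therefore, for each smooth projection $e$ on $N$, the formula
\begin{equation}\label{eq:p}
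p_e=e(y)\otimes B(\Phi)+(1-e(y))\otimes B_\infty
\end{equation}
extends by the constant $1\otimes B_\infty$ to a smooth projection on $N\times\R^{2k}$.

When the second variable is fixed, so are $y$ and $w$. Thus $p_e$ depends on $x$ only through $\frac1r\exp_y^{-1}(x)$, and (e) gives
\begin{equation}\label{eq:slow}
\|dp_e(v,0)\|\leq\|dB\|\,|v|/r\qquad\text{for all }v\in TN,
\end{equation}
whatever the projection $e$, the embedding and $\delta$ may be.

\emph{Step 2: its class.}
Let $\tau_e=[p_e]-[1\otimes B_\infty]\in K^0(N\times\R^{2k})$, and let $\tau_1$ correspond to the scalar projection $e=1$. In \eqref{eq:p}, replace $e(y)$ by $e(\exp_y(t\exp_y^{-1}x))$, $0\leq t\leq1$. This is a homotopy of projections, constant outside a fixed compact set, from $p_e$ to $e(x)\otimes p_1+(1-e(x))\otimes B_\infty$. Hence $\tau_e=[e]\cdot\tau_1$. By (c) we have $\tau_1=\eta\times\beta$ for some $\eta\in K^0(N)$, and so
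\begin{equation}\label{eq:class}
\tau_e=([e]\eta)\times\beta .
\end{equation}

We claim that $\eta$ is invertible. Fix $x\in N$. The map $\Phi(x,\cdot)$ induces a map of spheres $\R^{2k}\cup\{\infty\}\to O\cup\{\infty\}$, sending to $\infty$ every point not mapped into $O$. It pulls $B$ back to $p_1(x,\cdot)$, so its degree is the rank of $\eta$. The only preimage of $0$ is the point $y=x$, $w=0$. In the coordinates $(y,w)$ the differential there is the isomorphism
\[
(-\tfrac1rJ_x)\oplus\mathrm{id}:\ T_xN\oplus\nu_x\to\nu_x^\perp\oplus\nu_x .
\]
So the degree is $\pm1$, and the claim follows from (d).

\emph{Step 3: removing the second variable.}
Regard $\R^{2k}=(\R^2)^k$ as an open subset of $(S^2)^k$, and extend $p_e$ by its constant value. By \eqref{eq:class},
\[
[p_e]\equiv([e]\eta)\times([b]-1)\times\dots\times([b]-1)\quad\text{in }K^0(N\times(S^2)^k).
\]
Apply Proposition~\ref{prop:remove} $k$ times, using its estimate for vectors tangent to $N$. By \eqref{eq:slow} we get a smooth projection $q_e$ on $N$ with $[q_e]\equiv[e]\eta$ and $\|dq_e\|\leq L_m/r$. Given $a\in K^0(N)$, write $a\eta^{-1}=[e]-[e']$. Then $q=q_e\oplus(1-q_{e'})$ satisfies $[q]\equiv a$ and $\|dq\|\leq L_m/r$.
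\end{proof}

\begin{notation}\label{not:cover}
For a closed connected Riemannian manifold $M$, let $X$ be its universal cover, $\G$ the deck group, $o\in X$ a base point and $D$ the diameter of $M$. The $\G$-translates of the closed ball $\Omega$ of radius $D$ about $o$ cover $X$.
\end{notation}

We now push bundles down from finite covers, as in \cite[\S4]{Gro}.

\begin{corollary}\label{cor:af}
Suppose that $M$ has nonpositive sectional curvature, that $\G$ is residually finite, and that $b_{2i}(M)\neq0$ for some $i>0$. Then for every $\ep>0$ there is a hermitian bundle $E$ on $M$ with a unitary connection such that $\|R\|<\ep$ and $\ch_i(E)\neq0$.
\end{corollary}

\begin{proof}
By (a) there is $a\in K^0(M)$ with $\ch_i(a)\neq0$. Let $r>0$. Only finitely many nontrivial elements of $\G$ move some point of $\Omega$ by less than $2r$. Choose a normal subgroup $\Lambda$ of finite index containing none of them. By normality, each nontrivial element of $\Lambda$ moves every point of $X$ by at least $2r$. So the finite cover $\phi:N=X/\Lambda\to M$ has injectivity radius at least $r$.

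Theorem~\ref{thm:lip} gives a projection $q$ on $N$ with $\|dq\|\leq L_m/r$ and $[q]=\phi^*(a+\ell)$, where $m=\dim M$ and $\ell$ is an integer. The unitary connection $q\circ d$ on its range has curvature $q[dq(v),dq(w)]q$, of norm at most $2L_m^2/r^2$. Let $E=\phi_*q$, whose fiber at $x$ is the orthogonal sum of the ranges of $q(x')$ over $x'\in\phi^{-1}(x)$. The direct sum connection on $E$ obeys the same curvature bound, which is less than $\ep$ for large $r$. The operation $\phi_*$ is additive and $\phi_*\phi^*V\cong V\otimes\phi_*\C$ for any bundle $V$, so $[E]=(a+\ell)[\phi_*\C]$. Since $\phi_*\C$ is flat, (b) gives $\ch_i(E)=[\G:\Lambda]\ch_i(a)\neq0$.
\end{proof}

\section{Failure of uniform-to-local stability}\label{sec:groups}

Let $M$ have strictly negative sectional curvature, rescaled to be at most $-1$, and keep Notation~\ref{not:cover}. Let $E$ be a hermitian bundle on $M$ with a unitary connection of curvature $R$. We use the same letters for their pullbacks to $X$. For $x,y\in X$, let $P_{x,y}:E_y\to E_x$ be parallel transport along the geodesic from $y$ to $x$. Each $s\in\G$ acts by unitaries $s:E_x\to E_{sx}$, and $sP_{x,y}=P_{sx,sy}\,s$.

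The next estimate is Gromov's observation, see \cite[Prop.~4.1]{Dad}. It combines the classical bounds for the area of a geodesic triangle and for holonomy in terms of area \cite{BK}. We include a direct proof.

\begin{proposition}[Gromov]\label{prop:triangle}
For all $x,y,z\in X$ we have $\|P_{x,y}P_{y,z}-P_{x,z}\|\leq\pi\|R\|$.
\end{proposition}

\begin{proof}
If the three points lie on one geodesic, the left side vanishes. Otherwise write the unit speed geodesic from $y$ to $x$ as $c(t)=f(h(t),t)$, where $f(r,t)=\exp_z(ru(t))$, $|u(t)|=1$ and $h(t)=d(z,c(t))$. Since $c$ is nowhere radial, $|h'|<1$ and $u'\neq0$. Thus $Y=\partial_tf$ is a Jacobi field along each ray, orthogonal to the ray and vanishing only at $r=0$. Put $G=|Y|$. The Jacobi equation and the curvature bound give $G_{rr}\geq G$ for $r>0$, and $G_r(0^+,t)=|u'|>0$. At $r=h(t)$ we have $c'=h'\partial_rf+Y$, whence $G=\sqrt{1-(h')^2}$ and $h''=\langle\nabla_rY,Y\rangle=GG_r$. Therefore
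\[
\int_0^{h(t)}G\,dr\leq G_r(h(t),t)=(\arcsin h')'(t).
\]

Extend a unit vector $\xi\in E_z$ by parallel transport along the rays. Then $\nabla_r\nabla_t\xi=R(\partial_rf,Y)\xi$, and $\nabla_t\xi=0$ at $r=0$. So the covariant derivative along $c$ of the section $P_{c(t),z}\xi$ has norm at most
\[
\|R\|\int_0^{h(t)}G\,dr\leq\|R\|\,(\arcsin h')'(t).
\]
Integration in $t$ gives $|P_{x,z}\xi-P_{x,y}P_{y,z}\xi|\leq\pi\|R\|$.
\end{proof}

It is known that an almost flat bundle whose holonomy is close to a representation is isomorphic to a flat bundle \cite{CGM1,CD,Dad}. In the proof below the isomorphism is written down with a partition of unity.

\begin{theorem}\label{thm:strong}
Let $M$ and $\G$ be as in Theorem~\ref{thm:main}, and let $F$ be the finite set $\{s\in\G:d(o,so)\leq3D\}$. For every $\ep>0$ and all sufficiently large $n$ there is a unital map $\rho:\G\to U(n)$ such that
\begin{itemize}
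\item[(i)] $\sup_{s,t\in\G}\|\rho(st)-\rho(s)\rho(t)\|<\ep$;
\item[(ii)] $\max_{s\in F}\|\rho(s)-\sigma(s)\|>1-\ep$ for every homomorphism $\sigma:\G\to GL_n(\C)$.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:af} we may choose $E$ with $\pi\|R\|<\ep$ and $\ch_i(E)\neq0$. By adding a trivial bundle with its trivial connection, we can give $E$ any sufficiently large rank $n$. Define
\[
\rho(s)=P_{o,so}\,s\in U(E_o)\cong U(n).
\]
Then $\rho(1)=1$ and $\rho(s)\rho(t)=P_{o,so}P_{so,sto}\,st$, so (i) follows from Proposition~\ref{prop:triangle}.

Suppose that a homomorphism $\sigma:\G\to GL(E_o)$ satisfies $\|\rho(s)-\sigma(s)\|\leq1-\ep$ for all $s\in F$. Choose a continuous function $\chi\geq0$ on $X$, supported within distance $2D$ of $o$, with $\sum_{s\in\G}\chi(s^{-1}x)=1$ for all $x$. Define a bundle map $\Psi:E\to X\times E_o$ by
\[
\Psi_x=\sum_{s\in\G}\chi(s^{-1}x)\,\sigma(s)\,s^{-1}P_{so,x}.
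\]
Reindexing the sum shows that $\Psi_{tx}\,t=\sigma(t)\Psi_x$ for $t\in\G$. If $x\in\Omega$, only elements $s\in F$ contribute. For these, since $\rho(s)s^{-1}=P_{o,so}$,
\begin{align*}
\|\sigma(s)s^{-1}P_{so,x}-P_{o,x}\|
&\leq\|\sigma(s)-\rho(s)\|+\|P_{o,so}P_{so,x}-P_{o,x}\|\\
&\leq1-\ep+\pi\|R\|<1 .
\end{align*}
So the convex combination $\Psi_x$ is at distance less than $1$ from the unitary $P_{o,x}$, and hence is invertible. By equivariance $\Psi_x$ is invertible for every $x\in X$, and $\Psi$ descends to an isomorphism $E\cong X\times_\sigma E_o$ over $M$. Now (b) gives $\ch_i(E)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ep_n\to0$ slowly enough, Theorem~\ref{thm:strong} provides, for all large $n$, a map $\rho_n:\G\to U(n)$ satisfying (i) and (ii) with $\ep=\ep_n$. For the remaining $n$ let $\rho_n$ be trivial. By (i) this sequence satisfies the hypothesis of Definition~\ref{def:main}. By (ii) and the finiteness of $F$, it violates the conclusion.
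\end{proof}

\begin{thebibliography}{99}

\bibitem{Ati} M.~F. Atiyah, \emph{K-theory}, Benjamin, New York, 1967.

\bibitem{AH} M.~F. Atiyah and F.~Hirzebruch, \emph{Vector bundles and homogeneous spaces}, Proc. Sympos. Pure Math. \textbf{3} (1961), 7--38.

\bibitem{Ber} F.~A. Berezin, \emph{General concept of quantization}, Comm. Math. Phys. \textbf{40} (1975), 153--174.

\bibitem{BOT} M.~Burger, N.~Ozawa and A.~Thom, \emph{On Ulam stability}, Israel J. Math. \textbf{193} (2013), 109--129.

\bibitem{BK} P.~Buser and H.~Karcher, \emph{Gromov's almost flat manifolds}, Ast\'erisque \textbf{81} (1981).

\bibitem{CD} J.~R. Carri\'on and M.~Dadarlat, \emph{Almost flat K-theory of classifying spaces}, J. Noncommut. Geom. \textbf{12} (2018), 407--438.

\bibitem{CE} J.~Cheeger and D.~G. Ebin, \emph{Comparison theorems in Riemannian geometry}, North-Holland, Amsterdam, 1975.

\bibitem{CGM1} A.~Connes, M.~Gromov and H.~Moscovici, \emph{Conjecture de Novikov et fibr\'es presque plats}, C. R. Acad. Sci. Paris S\'er. I \textbf{310} (1990), 273--277.

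\bibitem{CGM2} A.~Connes, M.~Gromov and H.~Moscovici, \emph{Group cohomology with Lipschitz control and higher signatures}, Geom. Funct. Anal. \textbf{3} (1993), 1--78.

\bibitem{CH} A.~Connes and N.~Higson, \emph{D\'eformations, morphismes asymptotiques et K-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I \textbf{311} (1990), 101--106.

\bibitem{Dad1} M.~Dadarlat, \emph{Group quasi-representations and almost flat bundles}, J. Noncommut. Geom. \textbf{8} (2014), 163--178.

\bibitem{Dad2} M.~Dadarlat, \emph{Obstructions to matricial stability of discrete groups and almost flat K-theory}, Adv. Math. \textbf{384} (2021), 107722.

\bibitem{Dad} M.~Dadarlat, \emph{Non-stable groups}, arXiv:2304.04645.

\bibitem{Gro} M.~Gromov, \emph{Positive curvature, macroscopic dimension, spectral gaps and higher signatures}, in: Functional analysis on the eve of the 21st century, Vol.~II, Progr. Math. \textbf{132}, Birkh\"auser, 1996, 1--213.

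\bibitem{GL} M.~Gromov and H.~B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group.~I}, Ann. of Math. \textbf{111} (1980), 209--230.

\bibitem{Han} B.~Hanke, \emph{Positive scalar curvature, K-area and essentialness}, arXiv:1011.3987.

\bibitem{Haw} E.~Hawkins, \emph{An obstruction to quantization of the sphere}, arXiv:0706.2946.

\bibitem{Hun} B.~Hunger, \emph{Almost flat bundles and homological invariance of infinite K-area}, New York J. Math. \textbf{25} (2019), 687--722.

\bibitem{Kas} G.~G. Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. \textbf{91} (1988), 147--201.

\bibitem{Kaz} D.~Kazhdan, \emph{On $\varepsilon$-representations}, Israel J. Math. \textbf{43} (1982), 315--323.

\bibitem{Kub} Y.~Kubota, \emph{The relative Mishchenko--Fomenko higher index and almost flat bundles.~II}, J. Noncommut. Geom. \textbf{16} (2022).

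\bibitem{MS} J.~Milnor and J.~Stasheff, \emph{Characteristic classes}, Ann. of Math. Stud. \textbf{76}, Princeton, 1974.

\bibitem{Mis} A.~S. Mishchenko, \emph{Infinite-dimensional representations of discrete groups, and higher signatures}, Math. USSR-Izv. \textbf{8} (1974), 85--111.

\bibitem{Thom} A.~Thom, \emph{Finitary approximations of groups and their applications}, Proceedings of the ICM, Rio de Janeiro, 2018.

\bibitem{WXY} J.~Wang, Z.~Xie and G.~Yu, \emph{Decay of scalar curvature on uniformly contractible manifolds with finite asymptotic dimension}, arXiv:2101.11584.

\bibitem{Wil} R.~Willett, \emph{An Atiyah--Segal homomorphism for approximate representations of infinite groups, and almost multiplicative ucp maps}, arXiv:2610.24252.

\end{thebibliography}

\end{document}
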